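\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, bottom=2cm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GF}{GF}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\barA}{\overline{A}}
\newcommand{\normalIn}{\trianglelefteq}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title{Fusion Systems on Sylow $3$-subgroups of Symmetric and Classical groups}
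\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple fusion systems on $C_{3^e} \wr T$, where $e \geq 1$ and $T$ is a Sylow $3$-subgroup of $\Sym(k)$ with $k \geq 11$. There are at most three on each such group, and none is exotic. This covers the Sylow $3$-subgroups of $\Sym(n)$ and $\Alt(n)$ for $n \geq 33$, and those of the general linear, general unitary, symplectic and orthogonal groups of large rank in characteristic other than $3$.
\end{abstract}

\maketitle

\section{Introduction}

A saturated fusion system on a finite $p$-group $S$ is \emph{realizable} if it equals $\calF_S(G)$ for a finite group $G$ with Sylow $p$-subgroup $S$, and is \emph{exotic} otherwise. It is an open problem to explain how exotic systems arise at odd primes \cite[Section III.7]{ako}. A natural test is to take a Sylow $p$-subgroup of a simple group and to find all the simple fusion systems that it supports.

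Wreath products are a basic case. Let $T$ be a Sylow $p$-subgroup of $\Sym(k)$. For $p$ odd, the groups $C_{p^e} \wr T$ are the Sylow $p$-subgroups of the symmetric groups and of the full classical groups in characteristic other than $p$ \cite{weir}. For $p \geq 5$ they support exotic systems of arbitrarily large rank \cite{bm, ruiz}. For $p=3$, exotic systems already occur on $C_3 \wr C_3$ \cite{drv}. The cases $k \leq 5$ fall under the study of $p$-groups with an abelian subgroup of index $p$ in \cite{ol14, cos, or20}, and the computations in \cite{algorithms} reach order $3^7$. We know of no classification at $p=3$ in which $k$ is unbounded.

We prove that at the prime $3$ there are no exotic simple systems once $k$ is large. The following is proven as Theorem \ref{thm:simple}.

\begin{theorem} \label{thm-a}
Let $S = C_{3^e} \wr T$, where $e \geq 1$, $k \geq 11$ and $T$ is a Sylow $3$-subgroup of $\Sym(k)$. Let $q$ be an odd prime power such that $q-1$ has $3$-part $3^e$. Every simple fusion system on $S$ is realized by one of the following groups:
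\begin{enumerate}
\item $\Alt(3k)$, where $e = 1$;
\item $\mathrm{P}\Omega^+_{2k}(q)$; or
\item $\PSL_{k+1}(q)$, where $k \not\equiv 2 \pmod 3$.
\end{enumerate}
\end{theorem}

The fusion systems of these groups are simple by \cite{or21}. So for $n \geq 33$, a Sylow $3$-subgroup of $\Sym(n)$ supports exactly two simple fusion systems if $\lfloor n/3 \rfloor \equiv 2 \pmod 3$, and exactly three otherwise.

Most of the proof only needs $O_3(\calF) = 1$. The next result combines Proposition \ref{prp:decomp} and Theorem \ref{thm:unique}.

\begin{theorem} \label{thm-b}
Let $S$ be as in Theorem \ref{thm-a}, and let $\calF$ be a saturated fusion system on $S$ with $O_3(\calF) = 1$. Then either $\calF$ is realized by one of the six groups in Table \ref{tbl}, or $S$ has a strongly closed subgroup $S_1 \times \dots \times S_r$, with $r \geq 2$ and each $S_i \neq 1$, whose factors are permuted by the morphisms of $\calF$.
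\end{theorem}

The base group $A$ of $S$ is weakly closed, so the first task is to find the essential subgroups that do not contain it. We do this in Section \ref{sec:ess}, for every $k$. The starting point is the familiar device from the amalgam method of taking a minimal subgroup generated by two quadratic elements. Two types of essential subgroup survive. They are higher rank versions of the abelian and extraspecial subgroups in \cite{ol14}, called pearls in \cite{grazian}, and both types occur among the radical subgroups in \cite{af}. In Section \ref{sec:aut} we show that they force particular involutions into $\Aut_\calF(A)$, and we identify this group. In Section \ref{sec:unique} we show that $\Aut_\calF(A)$ and the type determine $\calF$.

The bound $k \geq 11$ comes from a theorem of Guralnick and Saxl, which depends on the classification of finite simple groups. We do not settle the cases $6 \leq k \leq 10$. Nor do we treat linear and unitary simple groups whose Schur covers have center of order divisible by $3$, or exceptional groups.

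Maps are written on the right. Our notation follows \cite{ks} for groups and \cite{ako} for fusion systems.

\section{Background}

\subsection{Group Theory.} We use coprime action and Thompson's $P \times Q$ lemma \cite[Section 8.2]{ks} freely.

\begin{lemma} \label{lm:se}
Let $M$ be a strongly $3$-embedded subgroup of a finite group $G$.
\begin{enumerate}
\item We have $O_3(G) = 1$. If a $3$-subgroup $P$ meets $M$ non-trivially, then $N_G(P) \leq M$.
\item Every proper subgroup of $G$ containing $M$ is strongly $3$-embedded. If $H \nleq M$ and $3$ divides $|H \cap M|$, then $H \cap M$ is strongly $3$-embedded in $H$.
\item If $G$ has non-cyclic Sylow $3$-subgroups, then $G/O_{3'}(G)$ is almost simple.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are standard. In (3), the group $O_{3'}(G)$ is generated by centralizers of $3$-elements of $M$, so it lies in $M$. We may therefore assume that it is trivial. If the socle of $G$ had two or more simple factors, then it would lie in $M$, and the Frattini argument would give $G = M$.
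\end{proof}

\begin{theorem}[Dickson {\cite[Theorem 2.8.4]{gor}}] \label{thm:dickson}
Let $b \neq 0$ be algebraic over $\GF(3)$. The matrices $\left(\begin{smallmatrix} 1&1\\0&1 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1&0\\b&1 \end{smallmatrix}\right)$ generate $\SL_2(\GF(3)(b))$ or a group isomorphic to $\SL_2(5)$.
\end{theorem}

\begin{theorem}[McLaughlin \cite{mcl}] \label{thm:mcl}
An irreducible subgroup of $\SL_n(3)$ generated by transvections is $\SL_n(3)$ or $\Sp_n(3)$.
\end{theorem}

\begin{theorem}[Guralnick--Saxl {\cite[Theorem 7.1]{gs}}] \label{thm:gs}
Let $K$ be a finite irreducible, primitive and tensor indecomposable linear group of dimension $d > 10$ over an algebraically closed field. Suppose that a non-scalar element of $K$ has a fixed space of codimension at most $2$. Then, up to scalars, $K$ is a classical group on its natural module, or an alternating or symmetric group of degree $d+1$ or $d+2$ on its deleted permutation module.
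\end{theorem}

\begin{lemma} \label{lm:perm}
Let $V$ be a $\GF(p)K$-module on which a Sylow $p$-subgroup of $K$ permutes a basis. Then $\dim C_V(K) = \dim V/[V,K]$.
\end{lemma}
\begin{proof}
Such modules lift to characteristic $0$, together with the homomorphisms between them \cite{broue}. Both numbers equal the multiplicity of the trivial character in the lift of $V$.
\end{proof}

\subsection{Fusion Systems.} Let $\calF$ be a saturated fusion system on a $p$-group $S$. We use the extension axiom and the Model Theorem \cite[Theorem I.4.9]{ako} without comment. We also use two standard facts. A strongly closed abelian subgroup is normal in $\calF$ \cite[Corollary I.4.7]{ako}. Two morphisms that agree on an $\calF$-centric subgroup $V$ differ by conjugation by an element of $Z(V)$ \cite[Proposition A.8]{blo}.

\begin{lemma} \label{lm:maximal}
Let $\calF_1$ be a fusion system on $S$, not necessarily saturated, that contains $\Aut_\calF(S)$ but not $\calF$. Then there is an $\calF$-essential subgroup $E$ such that the image of $\Aut_\calF(E) \cap \Aut_{\calF_1}(E)$ is strongly $p$-embedded in $\Aut_\calF(E)/\Inn(E)$.
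\end{lemma}
\begin{proof}
By the Alperin--Goldschmidt Theorem, some essential subgroup $E$ has $\Aut_\calF(E) \nleq \Aut_{\calF_1}(E)$. Take $E$ of maximal order. Then $\calF_1$ contains every $\calF$-automorphism of $E$ that extends to a larger subgroup. These generate a strongly $p$-embedded subgroup modulo $\Inn(E)$ by \cite[Proposition I.3.3]{ako}.
\end{proof}

\begin{lemma} \label{lm:simple}
Assume that $\calF$ is simple.
\begin{enumerate}
\item $S$ is not a direct product of two non-trivial strongly closed subgroups.
\item Let $\Delta \supseteq \calF^{cr}$ be a set of $\calF$-centric subgroups closed under conjugacy and overgroups. Let $\pi$ be a map from the morphisms between members of $\Delta$ to a group, which respects composition and restriction. If $\pi(c_s) = 1$ for some $1 \neq s \in S$, then $\pi$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $O^{p'}(\calF) = \calF$, a decomposition as in (1) would make $\calF$ a direct product by \cite[Proposition 3.3]{aov}. For (2), take a linking locality for $\calF$ with object set $\Delta$. Then $\pi$ defines a homomorphism on this partial group, and its kernel is a non-trivial partial normal subgroup. By \cite[Theorem A]{ch}, the partial normal subgroups correspond bijectively to the normal subsystems of $\calF$. Hence the kernel is the whole locality.
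\end{proof}

\section{Essential Subgroups} \label{sec:ess}

Set $R := \mathbb{Z}/3^e$ and $I := \{1, \dots, k\}$. Let $A := R^I$, so that $S = A : T$, and let $\barA := \Omega_1(A) \cong A/3A$. From now on, $\calF$ is a saturated fusion system on $S$ and $W := \Aut_\calF(A)$.

A subgroup of $T$ with $c$ orbits has order at most $3^{(k-c)/2}$, and its centralizer in $A$ is isomorphic to $R^c$. It follows that $A$ is the only abelian subgroup of its order in $S$, so $A$ is weakly closed. By the extension axiom, every morphism between subgroups of $A$ is induced by $W$. By Gasch\"utz's Theorem, $N_\calF(A)$ has a model $N = A : W$. We replace $T$ by $S \cap W$, which acts on $A$ in the same way. Note that $W$ is faithful on $\barA$.

\begin{notation}
A \emph{$3$-cycle} is an element of $W$ conjugate to a $3$-cycle in $T$. For a $3$-cycle $x$, we set
\[U(x) := [\barA, x] \cong 3^2 \qquad \text{and} \qquad Z(x) := [\barA, x, x] \cong 3.\]
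If $X \leq T$ is generated by disjoint $3$-cycles $x_j$ ($j \in J$), we set $C_2(X) := C_A(X) \prod_{j} U(x_j)$. This is the preimage of $C_{A/C_A(X)}(X)$.
\end{notation}

The cycle structure of elements of $T$ gives the following facts. No non-trivial $3$-element of $W$ is quadratic on $\barA$. A $3$-element $y$ is a $3$-cycle if and only if $[\barA,y,y]$ has order $3$. Two $3$-cycles that generate a $3$-group either generate the same subgroup or are simultaneously conjugate to disjoint $3$-cycles in $T$.

\begin{lemma} \label{lm:ext}
Let $X \leq T$ be generated by disjoint $3$-cycles $x_j$ $(j \in J)$, and let $C_2 := C_2(X) \normalIn P \leq S$. If $\varphi \in \Hom_\calF(P,S)$ and $C_2\varphi \leq A$, then $\varphi$ lies in $N_\calF(A)$.
\end{lemma}
\begin{proof}
A $3$-subgroup of $W$ centralizing $C_A(X)$ is conjugate to a subgroup of $T$ with at least $k - 2|J|$ orbits, so it has order at most $|X|$. Thus $X$ is a Sylow $3$-subgroup of $C_W(C_A(X))$. An $X$-invariant Sylow $3$-subgroup of $C_W(C_2)$ therefore lies in $C_X(C_2) = 1$. So $C_W(C_2)$ is a $3'$-group.

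A fully normalized conjugate $B$ of $C_2$ is centralized by an image of $A$, so $B \leq A$. Hence $B$ is $W$-conjugate to $C_2$ and $C_S(B) = A$. After composing $\varphi$ on both sides with conjugations from $N$, we may assume that $C_2 = C_2\varphi = B$, so that $\varphi$ lies in $N_\calF(B)$. The abelian subgroup $A = C_S(B)$ is strongly closed in $N_\calF(B)$, and hence normal in it.
\end{proof}

In the next result, $\Lambda_j$ denotes the group of all automorphisms of $V$ that centralize $D$ and each $P_i$ with $i \neq j$, normalize $P_j$, and have determinant $1$ on $P_j/\Phi(P_j)$.

\begin{proposition} \label{prp:ess}
Let $E$ be an essential subgroup with $A \nleq E$, and set $U := A \cap E$. Let $G$ be a model for $N_\calF(E)$, and let $N_S(E) \leq M < G$ with $M/E$ strongly $3$-embedded in $G/E$. Then there are
\begin{itemize}
\item a subgroup $Q \cong Q_8$ of $G$ with $Q \nleq M$,
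\item a subgroup $X \leq T$ generated by disjoint $3$-cycles $x_j$ $(j \in J)$, and
\item elements $y_j \in x_jA \cap E$,
\end{itemize}
such that $V := U\langle y_j \mid j \in J\rangle$ is normal in $EQ$, the subgroup $D := C_V(Q)$ lies in $C_A(X)$, and one of the following holds:
\begin{enumerate}
\item[(P)] $e = 1$, $U = C_A(X)$, and $V$ is the direct product of $D$ and the groups $P_j := \langle Z(x_j), y_j\rangle \cong 3^2$;
\item[(R)] $U = C_2(X)$, $D = C_A(X)$, and $V$ is a central product of $D$ and the groups $P_j := \langle U(x_j), y_j \rangle \cong 3^{1+2}_+$.
\end{enumerate}
Moreover, $E$ permutes the $P_j$ transitively, $[E,Q] = \prod_j P_j$, each $\Lambda_j$ lies in $\Aut_\calF(V)$, and $Q$ acts on $V$ as a subgroup of $\prod_j \Lambda_j$ that is faithful on each $P_j/\Phi(P_j)$. The subgroup $V$ is $\calF$-centric.
\end{proposition}
\begin{proof}
\emph{Step 1: the subgroup $V$.} Set $A_0 := N_A(E)$, so that $A_0/U = C_{A/U}(E) \neq 1$. Each element of $A_0 \setminus U$ centralizes $U$ and $E/U$, and so has order $3$ in $G/E$. Fix $a \in A_0 \setminus U$, and choose $g \in G \setminus M$ with $H := \langle a, a^g\rangle E$ minimal. Since $H \nleq M$, we have $O^3(H) \nleq M$. By minimality, we may take $g \in O^3(H)$.

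Set $V := UU^g$ and $D := U \cap U^g$. Both are normal in $H$, and $O^3(H)$ centralizes $E/V$ and $D$. We have $V/D = U/D \times U^g/D$, and the action of $E$ on $V/D$ commutes with that of $A_0$ and of $a^g$. Let $Y/D$ be the centralizer of $\langle a, a^g\rangle$ in $V/D$. Then $O^3(H)$, and so $g$, centralizes $Y/D$. Hence $Y \cap U = Y \cap U^g = D$. It follows that commutation with $a$ and with $a^g$ gives isomorphisms $U^g/D \to U/D$ and $U/D \to U^g/D$. In particular, $V/D$ is elementary abelian.

As $U^g \cap A = D$, we identify $U^g/D$ with its image $X$ in $T$. Then $E$ normalizes $X$, and $[U,X] \leq D \leq C_A(X)$.

\emph{Step 2: for each $n \in A_0 \setminus U$, the map $X \to U/D$ given by $x \mapsto [x,n]D$ is bijective.} Use $a^g$ to identify $U/D$ with $X$. Then $a^g$ and $n$ act on $V/D$ as $\left(\begin{smallmatrix} 1&1\\0&1 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1&0\\B&1 \end{smallmatrix}\right)$ for some endomorphism $B = B_n$ of $X$. Let $L := \langle n, a^g\rangle E/E$. By Lemma \ref{lm:se}, $L$ has a strongly $3$-embedded subgroup and $O_3(L) = 1$.

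Substituting an eigenvalue $b$ for $B$ defines a representation of $\langle n, a^g\rangle$ of degree $2$. If $b = 0$, then its image has order $3$, and the elements of $E$ lie in its kernel because they normalize $U$ and $U^g$. The common kernel for all $b \neq 0$ is a $3$-group, as it is unipotent on $V/D$ and centralizes $E/V$ and $D$. Hence $L$ is a subdirect product of the groups that Theorem \ref{thm:dickson} attaches to the non-zero eigenvalues. Each of them is $\SL_2(3)$ or is quasisimple.

Suppose that $0$ is an eigenvalue. Then $L$ has a normal subgroup of index $3$ containing $nE$ but not $a^gE$. So $L$ has non-cyclic Sylow $3$-subgroups, and $L/O_{3'}(L)$ is almost simple. One of the factors above is then quasisimple, so $L/O_{3'}(L)$ has a non-abelian simple quotient. By the Schreier property it is simple, which contradicts the quotient of order $3$.

\emph{Step 3: the subgroup $X$.} Let $C := C_A(X)$ and $C_2/C := C_{A/C}(X)$. An $E$-invariant subgroup of $A$ that is not contained in $U$ contains an element of $A_0 \setminus U$. So Step 2 gives $C \leq U \leq C_2$. For an orbit $O$ of $X$ on $I$, let $X_O$ be the regular group induced on $O$. Then
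\[C_2/C \cong \bigoplus_O \Hom(X_O, R),\]
where the class of $n$ corresponds to the map $x \mapsto [x,n]$. Choose an $E$-orbit $\{O_j \mid j \in J\}$ of non-trivial $X$-orbits. Choose non-zero $\lambda_j \in \Hom(X_{O_j}, R)$ that are permuted by $E$. Let $n \in C_2$ correspond to $\sum_j \lambda_j$, so that $nC$ is fixed by $E$.

Suppose first that $U < C_2$. Step 2, applied to an element of $A_0 \cap C_2$ outside $U$, gives $U = C$. So $n \in A_0 \setminus U$ and $C = D \times [X,n]$. Now $[X,n]$ lies in the group $C_J \cong R^J$ of functions that are constant on each $O_j$ and vanish elsewhere. Thus it is a direct summand of the $E$-module $C_J$. This module is indecomposable, so $[X,n] = C_J$. Therefore $e = 1$, the $\lambda_j$ form a basis of the dual $X^*$, and $C_X(E)$ has order $3$.

The bijections of Step 2 commute with $E$. Restricting them to $C_X(E)$ shows that $|A_0/U| = 3$. Since $A_0/U = C_{A/C}(E)$, the $O_j$ are the only non-trivial orbits of $X$, and the stabilizer $E_j$ of $O_j$ has a $1$-dimensional fixed space on $X_{O_j}^* \leq X^*$. But $\langle \lambda_j\rangle$ is a direct summand of the $E_j$-module $X^*$, and so of $X_{O_j}^*$. Hence $X_{O_j}^* = \langle \lambda_j \rangle$. We conclude that $X$ is generated by $3$-cycles $x_j$ with supports $O_j$. This will be case (P).

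Suppose next that $U = C_2$. Then $|X| = |U/D| \geq |C_2/C| = \prod_O |X_O| \geq |X|$. So $D = C$ and $X = \prod_O X_O$. Consider the functions that are supported on $\bigcup_j O_j$ and are constant on the orbits of $\ker \lambda_j$ in each $O_j$. They form an $E$-invariant subgroup not contained in $C_2$, so one of them lies in $A_0 \setminus U$. By Step 2, no non-trivial element of $X$ centralizes it. Hence $X$ is again generated by $3$-cycles $x_j$ with supports $O_j$. This will be case (R).

\emph{Step 4: the subgroups $Q$ and $P_j$.} In both cases $|C_X(E)| = 3$. As $B_a$ commutes with $E$, it has a single eigenvalue, which is $1$ or $-1$. By Step 2, $H/E \cong \SL_2(3)$. Let $Q$ be a Sylow $2$-subgroup of $H$, with central involution $\sigma$. Then $Q \nleq M$, $\sigma$ inverts $V/D$, $D = C_V(Q)$ and $V = D[E,Q]$. We may therefore replace $g$ by an element of order $4$ in $Q$ without changing $V$ or $D$. Now $QV\langle a\rangle/V \cong \SL_2(3)$, so one of $aa^g$ and $a^{-1}a^g$ squares to $-1$ on $V/D$. Multiplying out the matrices gives $B_a = \pm 1$.

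Write $a \equiv \sum_j n_j$ modulo $U$, with $n_j$ supported on $O_j$. Let $\tau_j \in \Aut_\calF(V)$ be induced by $n_j$. The subgroup $U_j := [V, \tau_j]$ is $Z(x_j)$ in case (P) and $U(x_j)$ in case (R). Since $B_a = \pm 1$, the module $V/D$ is a direct sum of natural $\SL_2(3)$-modules indexed by $J$. The automorphism $\tau_j$ acts like $a$ on the $j$-th summand and trivially on the others.

So $U_j^g$ maps onto $\langle x_j\rangle$, and $P_j := U_jU_j^g$ has the stated form. The group $\langle \tau_j, \tau_j^g\rangle$ centralizes $D$ and each $P_i$ with $i \neq j$, and induces $\SL_2(3)$ on $P_j/\Phi(P_j)$. Together with $\Inn(P_j)$, it generates $\Lambda_j$. As $a$ and $a^g$ act on $V$ inside $\prod_j \Lambda_j$, so does $Q$. Finally, $E$ permutes the subgroups $U_j$ transitively, and so it permutes the subgroups $P_j = \langle U_j^{QV} \rangle$ transitively.

\emph{Step 5: $V$ is $\calF$-centric.} By Lemma \ref{lm:se}, $H$ normalizes no non-trivial $3$-subgroup of $G/E$. The elements of $N_G(V)$ centralizing both $V$ and $E/V$ form an $H$-invariant $3$-group, so they lie in $E$. Hence $Q$ centralizes $C_G(V)E/E$. An $a$-invariant Sylow $3$-subgroup of this group is then $H$-invariant, and so trivial.

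Let $\varphi \colon N_S(V) \to S$ send $V$ to a fully normalized conjugate. If $C_S(V\varphi) \nleq E\varphi$, then an element of $C_S(V\varphi)$ normalizes $E\varphi$ and induces a non-inner automorphism of it. This contradicts the previous paragraph. So $|C_S(V\varphi)| \leq |C_S(V)|$, and $V$ is fully centralized. In case (P), $C_S(U) = AX$ and $C_S(V) = V$. In case (R), $C_S(U) = A$ and $C_S(V) = D$.
\end{proof}

We refer to (P) and (R) as the \emph{type} of $E$, and we keep the notation of Proposition \ref{prp:ess} and its proof. If $A \leq E$, then $\Aut_\calF(E)$ lies in $N_\calF(A)$. So Lemma \ref{lm:maximal} gives the following.

\begin{lemma} \label{lm:gen}
A fusion system on $S$ contains $\calF$ provided that it contains $N_\calF(A)$, and contains $\Aut_Q(E)$ for every $E$, $M$ and $Q$ as in Proposition \ref{prp:ess}.
\end{lemma}

\section{The Automizer of the Base Group} \label{sec:aut}

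\begin{proposition} \label{prp:inv}
In the situation of Proposition \ref{prp:ess}, the following hold.
\begin{enumerate}
\item The automorphism $\sigma$ of $E$ lies in $N_\calF(A)$.
\item For each $j \in J$, there is an involution $t_j \in W$ inverting $x_j$. In type \textup{(R)}, it centralizes $C_A(x_j)$. In type \textup{(P)}, it inverts $Z(x_j)$ and centralizes $C_A(x_j)/Z(x_j)$. In both types, $D = C_A(\langle x_j, t_j \mid j \in J\rangle)$.
\item After conjugating $E$ by an element of $A$, we may take $y_j = x_j$ for all $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\sigma_j \in \Lambda_j$ be an involution inverting $y_j$. We first show that $\sigma$ and the $\sigma_j$ lie in $N_\calF(A)$. In type (R), they normalize $U = C_2(X)$, so Lemma \ref{lm:ext} applies.

Assume that $E$ has type (P), and set $C_2 := C_2(X)$ and $V_1 := VC_2$. Since $V$ is centric and $\sigma_j$ commutes with every $\tau_i$, it extends to some $\hat\sigma_j \in \Aut_\calF(V_1)$ of $2$-power order. Then $[V_1, \hat\sigma_j] = P_j$. As $C_2\hat\sigma_j$ is abelian, we have $n_i\hat\sigma_j \in n_iU$ for $i \neq j$. Write $n_j\hat\sigma_j \in n_jy_j^{c_j}U$. Then $c_j = 0$ if and only if the extensions of $\sigma_j$ normalize $C_2$. By transitivity of $E$, this holds for all $j$ or for none.

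If it holds for none, then the product of the $\hat\sigma_j$ maps $C_2$ to $U\langle n_jy_j^{c_j} \mid j \in J\rangle$. This subgroup is $A$-conjugate to $V$. But $V$ is centric and $C_2$ is not. So each $\hat\sigma_j$ normalizes $C_2$, and lies in $N_\calF(A)$ by Lemma \ref{lm:ext}.

Similarly, $\sigma|_V = \prod_j \sigma_j$ extends to an automorphism $\hat\sigma$ of $EC_2$. Up to conjugation by elements of $V$, it agrees with $\sigma$ on $E$ and with $\prod_j \hat\sigma_j$ on $V_1$. Thus $\hat\sigma$ normalizes $C_2$, and (1) follows from Lemma \ref{lm:ext}.

Let $\hat t_j \in N$ be a $2$-element inducing $\sigma_j$ on $V$, and let $t_j$ be its image in $W$. Then $t_j$ inverts $x_j$, centralizes the other $x_i$, and acts on $C_A(X)$ as $\sigma_j$ does. Part (2) follows from the $P \times Q$ lemma, applied to $t_j^2$ on $A$, and to $t_j$ on $C_A(x_j)$ or $C_A(x_j)/Z(x_j)$.

For (3), write $y_j = a_jx_j$ with $a_j \in A$. Since $\hat t_j$ inverts $y_j$, the involution $t_j$ inverts $a_j$ modulo $[A,x_j]$. In type (R), $t_j$ centralizes $A/[A,x_j]$. In type (P), the relation $y_j^3 = 1$ gives $a_j \in C_A(x_j)[A,x_j]$, and $t_j$ centralizes this group modulo $[A,x_j]$. Either way $a_j \in [A,x_j]$. So $y_j$ is conjugate to $x_j$ by an element of $A$ supported on $O_j$, and these conjugations can be made simultaneously.
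\end{proof}

A \emph{special pair} is a $W$-conjugate $(x,t)$ of some $(x_j,t_j)$ as above. We note that $t$ has a single eigenvalue $-1$ on $A/C_A(x) \cong [A,x]$. So $[\barA,t]$ has dimension $1$ in type (R) and $2$ in type (P). In both types, $Z(x)$ is the unique minimal $x$-invariant subgroup of $[A, \langle x,t\rangle]$.

\begin{lemma} \label{lm:pairs}
Let $x$ and $y$ be $3$-cycles with $\langle x\rangle \neq \langle y\rangle$.
\begin{enumerate}
\item If $[x,y] \neq 1$, then $\langle x\rangle$ and $\langle y\rangle$ are conjugate in $\langle x,y\rangle$.
\item Assume that $[x,y] = 1$. Let $L_x$ be $\langle x\rangle$, or $\langle x,t\rangle$ for a special pair $(x,t)$, and define $L_y$ likewise. Then $[L_x,L_y] = 1$ and $[A,L_x,L_y] = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\langle x\rangle$ and $\langle y\rangle$ are not conjugate in $H := \langle x,y\rangle$. Then a Sylow $3$-subgroup of $H$ contains disjoint conjugates $x'$ and $y'$ of $x$ and $y$. The space $[\barA,H]$ has dimension at most $4$, so it equals $U(x') \oplus U(y')$. Thus $x$ and $y$ act on it as transvections, and $\langle x',y'\rangle$ acts faithfully. Two transvections over $\GF(3)$ generate $\SL_2(3)$ or a $3$-group, and the former has no subgroup of order $9$. So $H$ is a $3$-group and $[x,y] = 1$. This proves (1).

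For (2), let $(x,t)$ be a special pair, and let $g \in C_W(x)$ centralize $[A,x]$. The element $h := [g,t]$ centralizes $x$, $[A,x]$, $A/C_A(x)$ and $C_A(x)/Z(x)$. So $h$ is a $3$-element with $[\barA,h,h] \leq Z(x)$. Then $h \in \langle x\rangle$, and $h = 1$ because it centralizes $[A,x]$.

Taking $g = y$ shows that $t$ centralizes $y$. Hence $[A,y,t] \leq [A,y] \cap Z(x) = 0$. If $(y,t')$ is a special pair, then the same argument applies to $(y,t')$ with $g = t$. Thus $[L_x,L_y] = 1$. Finally, if $[A,L_x] \cap [A,L_y]$ were non-zero, then it would contain $Z(x)$. Since $y$ centralizes $Z(x)$, this would give $Z(x) = Z(y)$, which is false.
\end{proof}

Form a graph on the subgroups generated by $3$-cycles, joining two when they do not commute. Let $\calX_1, \dots, \calX_r$ be its connected components, and let $K$ be the subgroup of $W$ generated by all $3$-cycles.

\begin{proposition} \label{prp:decomp}
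Assume that $k \geq 9$ and $O_3(\calF) = 1$.
\begin{enumerate}
\item If $r = 1$, then $K$ is irreducible on $\barA$.
\item If $r \geq 2$, then $S$ has a strongly closed subgroup $S_1 \times \dots \times S_r$ whose factors are non-trivial and are permuted by the morphisms of $\calF$. Moreover, $\calF$ is not simple.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K_i$ be generated by $\calX_i$ and by all $t$ such that $(x,t)$ is a special pair with $\langle x\rangle \in \calX_i$. Set $K^+ := K_1 \cdots K_r \normalIn W$ and $A_i := [A,K_i]$. The subgroup $C_{\barA}(K^+)$ is $W$-invariant and lies in every $D$. By Lemma \ref{lm:gen}, it is strongly closed, and hence trivial. Lemma \ref{lm:perm} now gives $A = [A,K^+]$. By Lemma \ref{lm:pairs}, $K_l$ centralizes $A_i$ for $l \neq i$. Therefore $A = A_1 \oplus \dots \oplus A_r$.

(1) By Lemma \ref{lm:pairs}, the members of $\calX_1$ are conjugate in $K$. Let $Y$ be an irreducible $K^+$-submodule of $\barA$. If $K$ centralizes $Y$, then $[Y,t] = Z(x)$ for some special pair $(x,t)$. Then $K$ centralizes $Z(x)$, so all the subgroups $Z(x)$ coincide, which is false. By Clifford's Theorem, $Y$ therefore has a non-trivial irreducible $K$-submodule $Y_1$.

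Suppose that the $3$-cycles are quadratic on $Y_1$. Then each $3$-cycle $x$ induces a transvection with center $Z(x)$. The centers given by the $3$-cycles in $T$ are linearly independent, and there are at least three of them. By Theorem \ref{thm:mcl}, $K$ induces $\SL(Y_1)$ or $\Sp(Y_1)$. So the image of $T \cap K$ contains transvections with three distinct centers in a common $2$-space. Each is the image of a $3$-cycle of $K$, which we can choose in $T$ by Sylow's Theorems. This contradicts the linear independence.

Hence $[Y_1,x,x] \neq 0$ for every $3$-cycle $x$. This gives $U(x) \leq Y_1$ and $\barA = Y_1 + C_{\barA}(x)$. So $Y_1 = [\barA,K]$ is $K^+$-invariant, and $[\barA,t] \leq Y_1 + Z(x) = Y_1$ for each special pair $(x,t)$. We conclude that $Y_1 = [\barA,K^+] = \barA$.

(2) Let $W_i$ be the centralizer in $W$ of $\bigoplus_{l \neq i} A_l$. The subgroups $A_iW_i$ generate their direct product and are permuted by $N$. Set $S_i := S \cap A_iW_i$ and $S_0 := S_1 \times \dots \times S_r$. Consider the injective maps $\varphi \colon P \to S$ with $(P \cap S_0)\varphi = P\varphi \cap S_0$, for which some permutation $\pi(\varphi)$ satisfies
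\[(P \cap S_l)\varphi = P\varphi \cap S_{l\pi(\varphi)} \qquad (1 \leq l \leq r).\]
They form a fusion system containing $N_\calF(A)$. We use Lemma \ref{lm:gen} to show that it contains $\calF$.

Each $P_j$ lies in the factor $S_l$ with $\langle x_j\rangle \in \calX_l$. So $V_0 := [E,Q]$ is the direct product of the groups $V_l := V_0 \cap S_l$, and $Q$ normalizes $E \cap S_0$. Let $s \in E \cap S_l$, and write $s = vc$ with $v \in V_0$ and $c \in C_E(Q)$. By Proposition \ref{prp:inv}, $\sigma$ is induced by an element of $N$, which fixes each factor that meets $V_0$. Hence $v^\sigma v^{-1} = s^\sigma s^{-1}$ lies in $V_l$. As $\sigma$ inverts $V_0/\Phi(V_0)$, we get $v \in V_l\Phi(V_0)$. Since $Q$ centralizes $\Phi(V_0)$, it follows that $[s,Q] \leq V_l$. So $Q$ normalizes $E \cap S_l$, and the first assertion of (2) holds.

Suppose that $\calF$ is simple. Let $\Delta$ be the set of centric subgroups that meet every $S_l$ non-trivially. If $P \in \calF^{cr}$, then the elements of $C_{S_0}(P \cap S_0)$ normalizing $P$ centralize both $P \cap S_0$ and $P/(P \cap S_0)$, and so lie in $P$. Thus $Z(S_0) \leq P$ and $P \in \Delta$. The permutation $\pi(\varphi)$ is unique for morphisms defined on members of $\Delta$. By Lemma \ref{lm:simple}(2) it is always trivial, so each $S_l$ is strongly closed.

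Now $T$ is the direct product of the subgroups $T_O$ supported on its non-trivial orbits $O$. The $3$-cycles in $T_O$ all belong to one component $\calX_i$. Every non-zero $T_O$-submodule of $R^O$ contains the constant function $3^{e-1}$ on $O$, and this lies in $A_i$. So $[A_l,T_O] \leq A_l \cap R^O = 0$ for $l \neq i$, that is, $T_O \leq W_i$. Hence $S = S_0$, contradicting Lemma \ref{lm:simple}(1).
\end{proof}

Write $B_k$ for the group of signed permutation matrices, $D_k$ for its Weyl subgroup of type $\mathrm{D}$, and $B_k^+$ for its subgroup of determinant $1$. These groups act on $R^k$. When $3 \nmid k+1$, we let $\Sym(k+1)$ act on the sum-zero submodule of $R^{k+1}$.

\begin{proposition} \label{prp:w}
Assume that $k \geq 11$, $O_3(\calF) = 1$ and $r = 1$. Then all essential subgroups not containing $A$ have the same type. This type and the action of $W$ on $A$ are given by a row of Table \ref{tbl}.
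\end{proposition}
\begin{proof}
There is a special pair $(x,t)$, since $A$ is not normal in $\calF$. As $Z(x)$ has dimension $1$, the irreducible group $K$ is absolutely irreducible on $\barA$. We extend scalars to an algebraic closure. If $x$ preserved a proper tensor decomposition, then it would be quadratic or $U(x)$ would have dimension more than $2$. So $K$ is tensor indecomposable.

Suppose that $K$ is primitive. The classical groups contain quadratic $3$-elements. The group $\Alt(k+2)$ has an irreducible deleted permutation module of dimension $k$ only if $3 \mid k+2$, and then its Sylow $3$-subgroups are larger than $T$. By Theorem \ref{thm:gs}, we have $K = \Alt(k+1)$ with $3 \nmid k+1$. Then $W \leq \Sym(k+1) \times \langle -1\rangle$. As $t$ has at most two eigenvalues $-1$, it lies in $\Sym(k+1)$ and so centralizes $Z(x)$. Thus the type is (R), $t$ is a transposition, and $\Sym(k+1) \leq W$.

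Suppose that $K$ is imprimitive. As $K$ is generated by the conjugates of $x$, the element $x$ moves a summand. So the summands have dimension $1$, and $x$ moves exactly three of them. Therefore $K$ induces $\Alt(k)$ on the summands. If the kernel were scalar, then $K$ would be quasisimple with a perfect point stabilizer, and the module would be a permutation module. This is impossible, so $K$ contains a non-scalar diagonal matrix.

Taking commutators with two suitable $3$-cycles gives $\mathrm{diag}(\alpha,\alpha^{-1},1,\dots,1) \in K$ for some $\alpha \neq 1$. Then also $\mathrm{diag}(\alpha,\alpha,\alpha^{-2},1,\dots,1) \in K$. Both traces lie in $\GF(3)$, which forces $\alpha = -1$. So $K$ contains all even sign changes, and the summands are defined over $\GF(3)$. We obtain $K = 2^{k-1} : \Alt(k)$ and $W \leq B_k$.

Choose signs so that $x$ permutes three basis vectors. In type (R), $t$ is a transposition of two of them, and $D_k \leq W$. In type (P), $t$ acts on their span as the negative of a transposition and fixes the other basis vectors, and $B_k^+ \leq W$. In type (P), $x$ is $\calF$-conjugate into $Z(x)$. In type (R), it is $\calF$-conjugate into $U(x) \setminus Z(x)$. These vectors have supports of sizes $3$ and $2$ respectively, so only one type can occur.

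It remains to lift from $\barA$ to $A$ when $e > 1$, in which case the type is (R). The group $W_0 := \langle t^W\rangle$ is $\Sym(k+1)$ or $D_k$. Its Coxeter generators $s_i$ are reflections on $A$, whose roots $\alpha_i$ form a basis. Write $\alpha_is_l = \alpha_i - c_{il}\alpha_l$. If $s_i$ and $s_l$ are distinct and commute, then $c_{il} = 0$. If they do not commute, then $s_is_l$ is a $3$-cycle. It has trace $-1$ on $[A,s_is_l] = R\alpha_i \oplus R\alpha_l$, so $c_{il}c_{li} = 1$.

The Dynkin diagram is a tree, so rescaling the roots turns $(c_{il})$ into the Cartan matrix. Thus $W_0$ acts in the standard way. If $W \neq W_0$, then the remaining generator is an involution. Its action is determined up to a scalar congruent to $1$ modulo $3$, and so it is standard too.
\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
Type & $W$ & Condition & $G^*$ \\
\hline
(P) & $B_k^+$ & $e = 1$ & $\Alt(3k)$ \\
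(P) & $B_k$ & $e = 1$ & $\Sym(3k)$ \\
(R) & $D_k$ & & $\Omega^+_{2k}(q)$ \\
(R) & $B_k$ & & $\Omega^+_{2k}(q) : 2$ \\
(R) & $\Sym(k+1)$ & $3 \nmid k+1$ & $\SL_{k+1}(q)$ \\
(R) & $\Sym(k+1) \times 2$ & $3 \nmid k+1$ & $\SL_{k+1}(q) : 2$
\end{tabular}
\caption{The corefree fusion systems with $r = 1$. Here $q$ is odd and $q-1$ has $3$-part $3^e$. The extensions of degree $2$ are by a reflection and by the inverse-transpose automorphism respectively.}
\label{tbl}
\end{table}

\section{Fusion Systems on a Sylow $3$-subgroup of a Symmetric or Classical group} \label{sec:unique}

We first show that the action of $Q$ on $E$ can be recovered from its action on $V$.

\begin{lemma} \label{lm:transfer}
Take $E$, $Q$ and $V$ as in Proposition \ref{prp:ess}. Let $\calG$ be a saturated fusion system on $S$ with $N_\calG(A) = N_\calF(A)$. If $V$ is $\calG$-centric and $\Lambda_j \leq \Aut_\calG(V)$ for all $j \in J$, then $\Aut_Q(E) \leq \Aut_\calG(E)$.
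\end{lemma}
\begin{proof}
We regard $Q$ as a subgroup of $\Aut(E)$. The restriction to $V$ of each element of $Q$ lies in $\calG$ and normalizes $\Aut_E(V)$. As $V$ is $\calG$-centric, this restriction extends to an element of $\Aut_\calG(E)$. Also $\sigma \in \Aut_\calG(E)$ by Proposition \ref{prp:inv}(1). So there is a $2$-subgroup $Q'$ of $\Aut_\calG(E)$ that contains $\sigma$ and induces the same group on $V$ as $Q$.

The automorphisms of $E$ that centralize $V$ form the $3$-group $\mathcal{Z} \cong Z^1(E/V, Z(V))$. Both $Q$ and $Q'$ are Sylow $2$-subgroups of $\mathcal{Z}Q$, so $Q' = Q^c$ for some $c \in \mathcal{Z}$. Since $\sigma$ is the unique involution in each of them, $c$ centralizes $\sigma$. Hence the cocycle of $c$ takes values in $C_{Z(V)}(\sigma) = D$. But $Q$ centralizes $E/V$ and $D$, so it centralizes $c$. Thus $Q' = Q$.
\end{proof}

\begin{theorem} \label{thm:unique}
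Assume that $k \geq 11$, $O_3(\calF) = 1$ and $r = 1$. Then $\calF$ is realized by one of the groups $G^*$ in Table \ref{tbl}.
\end{theorem}
\begin{proof}
Take $G^*$ from the row given by Proposition \ref{prp:w}, and let $\calG$ be its $3$-fusion system. The base group in $G^*$ is generated by $k$ disjoint cycles of length $3$, or is the Sylow $3$-subgroup of a split maximal torus. Its normalizer system has model $A : W$, where $W$ is the standard complement. So we may assume that $\calG$ is a fusion system on $S$ with $N_\calG(A) = N_\calF(A)$.

Let $x \in T$ be a $3$-cycle. In the first two rows, $\langle Z(x), x\rangle$ acts regularly on nine points and fixes the others. In the remaining rows, $\langle U(x), x\rangle$ is an irreducible subgroup of a Levi subgroup $\SL_3(q)$. Comparing cycle types or eigenvalues, we see that $x$ is not $\calG$-conjugate into $U(x) \setminus Z(x)$ in the first case, and not into $Z(x)$ in the second. So the essential subgroups of $\calG$ not containing $A$ have the type given in the table.

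\emph{We show that $\calF \subseteq \calG$.} Take $E$, $Q$ and $V$ as in Proposition \ref{prp:ess}. By Proposition \ref{prp:inv}, we may assume that $y_j = x_j$ for all $j$.

In type (P), the $P_j$ act regularly on disjoint sets of nine points. By the description of $t_j$ in Proposition \ref{prp:w}, $D$ is the subgroup of $A$ fixing all these points. So $C_{G^*}(V) = V$. The affine group $3^2 : \SL_2(3)$ on the $j$-th set lies in $\Alt(3k)$ and induces $\Lambda_j$.

In type (R), the $P_j$ lie in commuting subgroups $\SL_3(q)$, which centralize $D$. The normalizer of $P_j$ in its $\SL_3(q)$ involves $3^{1+2}_+ : Q_8$. Together with $\tau_j$, this induces $\Lambda_j$. The natural module for $G^*$ is a sum of pairwise non-isomorphic absolutely irreducible $V$-modules, so $D$ is a Sylow $3$-subgroup of $C_{G^*}(V)$.

In both types, $V$ is $\calG$-centric and $\Lambda_j \leq \Aut_\calG(V)$. Lemmas \ref{lm:transfer} and \ref{lm:gen} give $\calF \subseteq \calG$.

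\emph{We show that $\calG \subseteq \calF$.} Now take $E$, $Q$ and $V$ as in Proposition \ref{prp:ess} applied to $\calG$, again with $y_j = x_j$. Then $V$ is $\calF$-centric, because $\calF \subseteq \calG$. By Lemmas \ref{lm:transfer} and \ref{lm:gen} with the two systems interchanged, it suffices to show that $\Lambda_j \leq \Aut_\calF(V)$.

Choose a $3$-cycle $x \in T$ such that $C_T(x)$ is a Sylow $3$-subgroup of $C_W(x)$. Let $P$ be $\langle Z(x),x\rangle$ in type (P) and $\langle U(x),x\rangle$ in type (R). The group $C_{G^*}(P)$ is the product of $P$ with the pointwise stabilizer of nine points, or is the centralizer of the relevant $\SL_3(q)$. Its order has $3$-part $|C_A(x)||C_T(x)|$ in type (P), and one third of this in type (R). In each case this equals $|C_S(P)|$. So $P$ is fully centralized in $\calG$, and hence in $\calF$.

All the subgroups generated by $3$-cycles are conjugate in $W$. So $P$ is $N$-conjugate to each $P_j$, and also to the analogous subgroups arising from the essential subgroups of $\calF$. Therefore $\Aut_\calF(P)$ induces at least $\SL_2(3)$ on $P/\Phi(P)$, and its elements extend in $\calF$ to $PC_S(P)$.

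Let $Y$ be $C_S(P)$ in type (R). In type (P), let $Y$ be the subgroup of $C_S(P)$ fixing the nine points moved by $P$. Then $PC_S(P) = PY$. The extensions just mentioned are induced by $N_{G^*}(P)$, so they normalize $Y$. Some element of $A$ centralizes $Y$ and induces a transvection on $P/\Phi(P)$. We may take an element of $U(x)$ in type (P), and an element supported on the support of $x$ in type (R). Its conjugates under these extensions, together with $\Inn(P)$, generate all automorphisms of $PY$ that centralize $Y$, normalize $P$ and have determinant $1$ on $P/\Phi(P)$.

Finally, an $N$-conjugation $P_j \to P$ extends in $N_\calF(A)$ to $P_jC_S(P_j)$. This extension maps $D$ and the subgroups $P_i$ with $i \neq j$ into $Y$. Transporting the automorphisms above back to $V$ gives $\Lambda_j \leq \Aut_\calF(V)$, as required.
\end{proof}

We can now prove the main result.

\begin{theorem} \label{thm:simple}
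Let $\calF$ be a simple fusion system on $S$, where $k \geq 11$. Then $\calF$ is realized by $\Alt(3k)$ with $e = 1$, by $\mathrm{P}\Omega^+_{2k}(q)$, or by $\PSL_{k+1}(q)$ with $3 \nmid k+1$.
\end{theorem}
\begin{proof}
As $\calF$ is simple, $O_3(\calF) = 1$. Proposition \ref{prp:decomp} gives $r = 1$, so $\calF$ is realized by a group in Table \ref{tbl} by Theorem \ref{thm:unique}. In rows $2$, $4$ and $6$, the group in the preceding row is a subgroup of index $2$ with a smaller automizer of $A$. It gives a proper normal subsystem, so these rows cannot occur. In rows $3$ and $5$, the center of $G^*$ has order prime to $3$, and factoring it out does not change the fusion system.
\end{proof}

\end{document}
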